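\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Prism}{\mathbbl{\Delta}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\ol}{\overline}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\WCart}{WCart}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\RGamma}{R\Gamma}
\DeclareMathOperator{\Ext}{Ext}
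\DeclareMathOperator{\fib}{fib}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{Prismatic Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe prismatic crystals on an arbitrary quasisyntomic ring as modules over a ring of differential operators, defined by commutator conditions along the Frobenius translates of the Hodge-Tate divisor. We use this to complete the $q$-de Rham description of the Cartier-Witt stack to an equivalence at every prime, and we determine the $p$-adic fields to which that description extends.
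\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Goal}
Fix a prime number $p$. In \cite{BL}, Bhatt and Lurie identify prismatic crystals on $\Z_p$ with quasi-coherent complexes on the Cartier-Witt stack $\WCart$. They prove two theorems which convert such complexes into linear algebra:
\begin{itemize}
\item A complex on the Hodge-Tate divisor is the same as a $p$-complete complex $M$ with a Sen operator $\Theta$ such that $\Theta^p-\Theta$ is locally nilpotent on $\mathrm{H}^*(\F_p\otimes^L M)$ \cite[Theorem 3.5.8]{BL}.
\item If $p$ is odd, a complex on the whole of $\WCart$ is determined by its value on the $q$-de Rham prism, together with the action of $\Z_p^\times$ and a trivialization of this action along $q=1$ \cite[Theorem 3.8.3]{BL}.
\end{itemize}
The first theorem is a classification. The second asserts only that a functor is fully faithful. That functor is not essentially surjective, and the assertion fails for $p=2$.

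\begin{question}\label{question}
Does the first theorem extend from the Hodge-Tate divisor to all prismatic crystals, at every prime and over rings other than $\Z_p$? When can this be done by means of a group action, as in the second theorem?
\end{question}

We answer the first part of Question \ref{question} for all quasisyntomic rings. We answer the second part for complete discrete valuation rings with finite or algebraically closed residue field.

\subsection{Earlier work}
Hodge-Tate crystals over the ring of integers $\calO_K$ of a $p$-adic field have been classified by Sen operators; see \cite[\S 9]{BL2}, \cite{MW} and \cite{AHLB}. Beyond the Hodge-Tate divisor, Gros, Le Stum and Quir\'os \cite{GLQ} described vector bundles over $W(k)[\zeta_p]$ by a $q$-connection. They also introduced differential operators in that case, by means of the self-coproduct of the $q$-de Rham prism.

The closest work to ours is that of Liu \cite{Liu25}. He classifies all complexes over a ramified cyclotomic ring by modules over an Ore extension, and treats local complete intersections over these rings by means of prisms lying over the $q$-de Rham prism. For odd $p$, he obtains a classification on $\WCart$ by descent from $\Z_p[\zeta_p]$. On a Breuil-Kisin prism, his method gives an integral classification over $W(k)$ only modulo the $p$th power of the Hodge-Tate ideal \cite{Liu24}. Two-term complexes computing prismatic cohomology over a general $\calO_K$ appear in the work of Antieau, Krause and Nikolaus \cite{AKN} and of Du and Zhao \cite{DZ}.

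\subsection{Prismatic differential operators}
For a $p$-complete ring $R$, let $R_\Prism$ be the category of bounded prisms $(C,J)$ with a map $R\to \ol{C}=C/J$. Let
$$\calD(R_\Prism)=\varprojlim_{(C,J)\in R_\Prism}\widehat{\calD}(C)$$
be the $\infty$-category of prismatic crystals. For $R=\Z_p$ this is $\calD(\WCart)$ \cite[Proposition 3.3.5]{BL}. Our basic definition is modeled on Grothendieck's definition of a differential operator.

\begin{definition}\label{def:diff}
Let $(A,(\xi))\in R_\Prism$ be transversal, meaning that $\ol{A}$ is $p$-torsion-free. Let $A_R\subseteq A$ be the preimage of the image of $R$ in $\ol{A}$. An additive map $T:A\to A$ is a \emph{prismatic differential operator} if
$$[\cdots[[T,\varphi^n(a_1)],\varphi^n(a_2)],\ldots,\varphi^n(a_m)]\,(A)\subseteq\varphi^n(\xi)^mA$$
for all $m,n\geq0$ and $a_1,\dots,a_m\in A_R$. These operators form a ring $\Diff_R(A)$, which we give the topology of pointwise $(p,\xi)$-adic convergence.
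\end{definition}

\begin{example}\label{ex:Zp}
For $R=\Z_p$, the ring $\Diff_R(A)$ consists of the additive maps which preserve every ideal $\varphi^n(\xi)^mA$. Indeed, put $y=\varphi^n(\xi)$. Since $\varphi^n(A_R)\subseteq\Z_p+yA$, a map preserving the powers of $yA$ satisfies the commutator conditions. The converse follows by expanding $T(y^mb)$ in iterated commutators with $y$.
\end{example}

Every quasisyntomic ring $R$ has a \emph{chart} (Definition \ref{def:chart}). This is an object $A\in R_\Prism$ obtained as a prismatic envelope of a transversal prism $(P,(\xi))$ with coordinates $(x_s)$. If $\Omega^1_{(R/p)/\F_p}$ is finitely generated, finitely many coordinates suffice. For example, every prism with quotient $\calO_K$ is a chart of $\calO_K$ with one coordinate. To a chart we attach a topological ring $U_A=A\hot_P\Diff_{\ol{P}}(P)$. We call a $U_A$-module \emph{smooth} if each of its elements has open annihilator. Here is our main result.

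\begin{theorem}\label{thm:main}
Let $R$ be a quasisyntomic ring and let $A$ be a chart of $R$.
\begin{enumerate}
\item If $R$ is $p$-torsion-free, then $U_A=\Diff_R(A)$.
\item The $\infty$-category $\calD(R_\Prism)$ is the left completion of the derived $\infty$-category of smooth $U_A$-modules.
\end{enumerate}
Suppose in addition that there are finitely many coordinates $x_1,\dots,x_r$. Put $h_i=\partial\xi/\partial x_i\in\ol{P}$, and let $\nabla_1,\dots,\nabla_r$ be the Sen operators of Construction \ref{con:sen}.
\begin{enumerate}
\setcounter{enumi}{2}
\item Evaluation on $A$ gives a fully faithful functor $\calD(R_\Prism)\to\calD(U_A)$, where $U_A$ is regarded as an abstract ring. A complex $M$ lies in its essential image if and only if $M$ is $(p,\xi)$-complete and each $\nabla_i^p-h_i^{p-1}\nabla_i$ is locally nilpotent on $\mathrm{H}^*(P/(p,\xi)\otimes^L_PM)$.
\item For a crystal $\sE$ with value $M=\sE(A)$, the cohomology $\RGamma(R_\Prism,\sE)$ is the total complex of
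$$M\to M^{\oplus r}\to M^{\oplus\binom r2}\to\cdots\to M^{\oplus\binom rr},$$
where the differentials are matrices over $U_A$ which do not depend on $\sE$.
\end{enumerate}
\end{theorem}

There is no condition on $p$, on ramification, on roots of unity, or on the Frobenius lift of $P$. Over a discrete valuation ring, the nilpotence condition is automatic for perfect complexes (Corollary \ref{cor:perfect}). With Example \ref{ex:Zp}, this gives an elementary description of vector bundles on the Cartier-Witt stack.

\begin{example}
Let $U$ be the ring of additive endomorphisms of $\Z_p[[u]]$ which preserve all of the ideals $(u^{p^n}-p)^m$. Then vector bundles on $\WCart$ are the same as $U$-modules which are free of finite rank over $\Z_p[[u]]$.
\end{example}

\begin{warning}
The operator $\nabla_i$ stands in for the vector field $\xi\,\partial/\partial x_i$, but this vector field is usually not a prismatic differential operator. For instance, $(u-p)\,d/du$ does not preserve the ideal $(u^p-p)$.
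\end{warning}

\subsection{Presentations by a single automorphism}
In favorable cases, the ring $U_A$ can be replaced by the ring generated over $A$ by one difference operator. For $\Z_p$, consider the following subring $\Z_p[[x]]\subseteq\Z_p[[q-1]]$, with $\varphi(q)=q^p$, and the following automorphism $\gamma$ of it:
$$x=\sum_{a\in\F_p}q^{[a]},\quad\gamma(q)=q^{1+p}\quad(p>2);\qquad\qquad x=q+q^{-1},\quad\gamma(q)=q^5\quad(p=2).$$
Put $c=(\gamma(x)-x)/x$ and $\partial=(\gamma-1)/c$. Let $\Z_p[[x]][\partial;\gamma]$ be the Ore extension defined by $\partial a=\gamma(a)\partial+\partial(a)$.

\begin{theorem}\label{thm:WCart}
For every prime $p$, evaluation on the prism $(\Z_p[[x]],(x))$ identifies $\calD(\WCart)$ with the $\infty$-category of $(p,x)$-complete complexes $M$ over $\Z_p[[x]][\partial;\gamma]$ for which $\partial^p-\partial$ is locally nilpotent on $\mathrm{H}^*(\F_p\otimes^L_{\Z_p[[x]]}M)$. Global sections are given by $\fib(\partial:M\to M)$.
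\end{theorem}

For odd $p$, the prism and the formula for global sections are those of \cite[\S 3.8, Remark 4.8.9]{BL}, and $c$ cuts out the point $q=1$. For $p=2$, the prism is different and $c$ cuts out the two points $q=\pm1$.

The same statement holds over $\calO_K$ whenever some prism with quotient $\calO_K$ has a \emph{generating automorphism} (Definition \ref{def:generating} and Proposition \ref{prop:ore}). We determine when this happens.

\begin{theorem}\label{thm:fields}
Let $\calO_K$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ whose residue field $k$ is finite or algebraically closed. The following are equivalent:
\begin{enumerate}
\item Some prism with quotient $\calO_K$ has a generating automorphism.
\item Some prism with quotient $\calO_K$ has an automorphism of infinite order which is the identity on $\calO_K$.
\item For finite $k$: we have $K\cdot\Q_p^{\mathrm{ur}}=\Q_p^{\mathrm{ur}}(\zeta_{p^{n+1}})^\Delta$ for some $n\geq0$ and some finite subgroup $\Delta\subset\Z_p^\times$. For algebraically closed $k$: the field $K$ is one of the fields $K_{m,n}^\Delta$ of Construction \ref{con:LT}.
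\end{enumerate}
\end{theorem}

When $p$ is odd and $k$ is finite, condition (3) says exactly that $K$ is abelian over $\Q_p$. For $p=2$ it also excludes some abelian fields, such as $\Q_2(\sqrt{-2})$. When $k$ is algebraically closed there are $p-1$ towers of fields, only one of which is cyclotomic. In that case a tamely ramified field satisfies (3) if and only if its ramification index is less than $p$.

\begin{remark}
For finite $k$, the implication $(2)\Rightarrow(3)$ is closely related to the results of Berger \cite{Berger} and Poyeton \cite{Poyeton} on lifts of the field of norms, and to the height one case of Lubin's conjecture \cite{Specter,Deb}. Our proof does not use these results. It counts periodic points in the manner of Lubin \cite{Lubin}.
\end{remark}

\subsection{Conventions}
Completions are derived, as in \cite{BL}. A module is \emph{topologically free} if it is the completion of a free module. A ring $R$ is \emph{quasisyntomic} if it is $p$-complete with bounded $p$-torsion and $R/p\otimes^L_RL_{R/\Z}$ has Tor-amplitude in $[-1,0]$. We use completely faithfully flat descent freely, along with the following fact.

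\begin{theorem}[{\cite[Remarks 4.1.5 and 4.1.7, Variant 4.1.19, Corollary 4.3.14]{BL}}]\label{thm:envelope}
Let $Q$ be a bounded prism. Let $S$ be a $\ol{Q}$-algebra with bounded $p$-torsion for which $S/p\otimes^L_SL_{S/\ol{Q}}[-1]$ is a flat $S/p$-module. Then $\Prism_{S/Q}$ is initial among prisms $D$ over $Q$ equipped with a $\ol{Q}$-algebra map $S\to\ol{D}$, and it commutes with base change in $Q$. The ring $\ol{\Prism}_{S/Q}$ is $p$-completely flat over $S$. It has a functorial exhaustive conjugate filtration whose $n$th graded piece is the $p$-completion of $(\wedge^nL_{S/\ol{Q}})[-n]\{-n\}$.
\end{theorem}

\section{Charts and Their Operators}\label{sec:charts}

Let $R$ be a quasisyntomic ring. In \S\ref{ss:charts}, we construct covers $A\in R_\Prism$ whose self-coproduct $B$ is topologically free over $A$. As in the classical theory of stratifications, the dual of $B$ is a ring which acts on every crystal; we set this up in \S\ref{ss:enveloping}. In \S\ref{ss:comparison}, we compute this ring. The point is that $B$ is determined by its localizations at $p$ and at $\xi$, and that the first of these involves only $\varphi$, not $\delta$.

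\subsection{Charts}\label{ss:charts}

\begin{definition}\label{def:chart}
A \emph{framed prism} is a transversal prism $(P,(\xi))$ with a family of \emph{coordinates} $x_s\in P$ such that $P/(p,\xi)\otimes^L_PL_{P/\Z}$ is the free module on the $dx_s$. A \emph{presentation} of $R$ is a framed prism with a map $\ol{P}\to R$ for which $R/p\otimes^L_RL_{R/\ol{P}}[-1]$ is a flat module. The associated \emph{chart} is $A=\Prism_{R/P}\in R_\Prism$.
\end{definition}

By Theorem \ref{thm:envelope}, the chart is a bounded prism, and it is transversal if $R$ is $p$-torsion-free.

\begin{example}
Let $k$ be a perfect field. Any transversal prism structure on $P=W(k)[[x_1,\dots,x_r]]$ is a presentation of $R=\ol{P}$, with chart $A=P$.
\end{example}

\begin{example}[Existence of Charts]
Choose elements $r_s\in R$ whose differentials generate $\Omega^1_{(R/p)/\F_p}$. Let $P$ be the $(p,z)$-completion of $\Z[z,(x_s)]$, with $\delta(z)=\delta(x_s)=0$ and $\xi=z-p$. It is framed by $z$ and the $x_s$. Map $\ol{P}$ to $R$ by $x_s\mapsto r_s$. Then $R/p\otimes^L_RL_{R/\ol{P}}$ has Tor-amplitude in $[-1,0]$ and vanishing $\mathrm{H}^0$, so we obtain a presentation of $R$.
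\end{example}

Until the end of \S\ref{sec:modules}, we fix a presentation of $R$ with chart $A$.

\begin{proposition}\label{prop:coproduct}
For each $(C,J)\in R_\Prism$, the coproduct $C\amalg A$ exists in $R_\Prism$ and agrees with the coproduct $C\amalg P$ in $\ol{P}_\Prism$. It commutes with base change in $C$ and is $(p,J)$-completely faithfully flat over $C$. If $J$ is principal, it is topologically free over $C$.
\end{proposition}

\begin{proof}
Let $Q$ be the $(p,J)$-completion of $C\otimes_\Z P$. It is completely flat over $C$, so $(Q,JQ)$ is a bounded prism \cite[Lemma 3.7]{BS}. The map $P\to R\to\ol{C}$ makes $\ol{C}$ a $\ol{Q}$-algebra. The $p$-completion of $L_{\ol{C}/\ol{Q}}[-1]$ is that of $\ol{C}\otimes^L_PL_{P/\Z}$, which is topologically free on the $dx_s$.

By Theorem \ref{thm:envelope}, the prism $\Prism_{\ol{C}/Q}$ is initial among prisms $D$ over $C$ with a $\delta$-map $P\to D$ lifting $P\to R\to\ol{D}$. Such a map sends $\xi$ into $JD$. It is therefore a morphism in $\ol{P}_\Prism$, and it corresponds to a unique morphism $A\to D$ in $R_\Prism$. So $\Prism_{\ol{C}/Q}$ is both coproducts. The graded pieces of its conjugate filtration are completed divided powers of a free $\ol{C}$-module, twisted by powers of $J/J^2$. This gives the remaining assertions.
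\end{proof}

\subsection{The Enveloping Ring}\label{ss:enveloping}

\begin{notation}
Let $A^\bullet$ be the \v{C}ech nerve of $A$. Put $B=A^1=A\amalg A$, with inclusions $\iota_1,\iota_2$ and codiagonal $\mu:B\to A$. We view $B$ as an $A$-module through $\iota_1$. Proposition \ref{prop:coproduct} and descent give
\begin{equation}\label{eq:descent}
\calD(R_\Prism)\simeq\mathrm{Tot}\,\widehat{\calD}(A^\bullet).
\end{equation}
The conservative functor $\rho^*:\sE\mapsto\sE(A)$ has a right adjoint, given by $(\rho_*M)(C)=M\hot_A(C\amalg A)$. We put $\sB=\rho_*A$, so that $\sB(A)=B$. For every crystal $\sE$ we have $\sE\hot\sB\simeq\rho_*\rho^*\sE$, and hence
\begin{equation}\label{eq:projection}
\RGamma(R_\Prism,\sE\hot\sB)\simeq\sE(A).
\end{equation}
\end{notation}

\begin{construction}\label{con:U}
Since $B$ is topologically free, the complex $\RHom(\sB,\sB)\simeq\RHom_A(B,A)$ is a product of copies of $A$ in degree zero. We denote this ring by $U_A$ and call it the \emph{enveloping ring} of the chart. An element $T\in U_A$ acts $A$-linearly on $B=\sB(A)$, and it corresponds to the functional $\lambda_T=\mu\circ T$. We give $U_A$ the topology of pointwise convergence of these functionals.

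Multiplication by $\iota_2(a)$ defines a ring map $A\to U_A$, and we have
\begin{equation}\label{eq:lambda}
\lambda_{ST}=\lambda_S\circ T,\qquad\lambda_{aT}=a\lambda_T,\qquad\lambda_{Ta}(b)=\lambda_T(\iota_2(a)b).
\end{equation}
In particular $\xi U_A=U_A\xi$, because $t=\iota_2(\xi)/\iota_1(\xi)$ is a unit of $B$.

By \eqref{eq:projection}, evaluation on $A$ lifts to a functor $\Phi:\calD(R_\Prism)\to\calD(U_A)$. Evaluating a section of $\sE\hot\sB$ on $A$ gives the map
\begin{equation}\label{eq:coaction}
\iota_2:\sE(A)\to\sE(B)\simeq\sE(A)\hot_AB.
\end{equation}
This map is $U_A$-linear for the action on the factor $B$, and $\mathrm{id}\otimes\mu$ is a retraction of it. Thus $T$ acts on $\sE(A)$ by
\begin{equation}\label{eq:action}
T\cdot m=(\mathrm{id}\otimes\lambda_T)(\iota_2m).
\end{equation}
\end{construction}

\begin{remark}\label{rem:basechange}
By Proposition \ref{prop:coproduct}, the crystal $\sB$ is pulled back from its counterpart on $\ol{P}_\Prism$. We therefore have a ring map $U_P\to U_A$, and $U_A=\Hom_P(P\amalg P,A)$ is the completed tensor product $A\hot_PU_P$. Theorem \ref{thm:diff} below, applied to $\ol{P}$, turns this into the formula of the introduction.
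\end{remark}

\subsection{Comparison with Differential Operators}\label{ss:comparison}

The following is part (1) of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:diff}
Suppose that $R$ is $p$-torsion-free. Then the action of $U_A$ on $A=\Phi(\calO)$ gives an isomorphism of topological rings $U_A\simeq\Diff_R(A)$.
\end{theorem}

We deduce it from two lemmas. Let $\Sigma$ denote the multiplicative set generated by the $\varphi^n(\xi)$, $n\geq0$.

\begin{lemma}\label{lem:hartogs}
Let $(C,(\xi))$ be a transversal prism.
\begin{enumerate}
\item The elements of $\Sigma$ are nonzerodivisors on $C$ and on each $C/p^N$, and $C=C[1/p]\cap\Sigma^{-1}C$.
\item For integers $m_0,\dots,m_l\geq0$, we have $\bigcap_n\varphi^n(\xi)^{m_n}C=\prod_n\varphi^n(\xi)^{m_n}C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $C$ is $p$-torsion-free and $p$-adically separated, and $\xi$ is a nonzerodivisor on $C/p$ \cite[\S2.1]{BL}. Each $s\in\Sigma$ is congruent to a power of $\xi$ modulo $p$. Hence $s$ is a nonzerodivisor on $C/p^N$ and on $C$, and $C/s$ is $p$-torsion-free. This proves (1).

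For $n>0$, the image of $\varphi^n(\xi)$ in $C/\xi$ generates $(p)$ \cite[Lemma 2.2.8]{BL}. Applying powers of $\varphi$, we see that the $\varphi^n(\xi)$ are pairwise comaximal in $C[1/p]$. So (2) holds after inverting $p$, and then it holds in $C$ by (1).
\end{proof}

Assume now that $R$ is $p$-torsion-free, so that $A$ and $B$ are transversal. Consider the $p$-torsion-free $\delta$-ring $L=\Sigma^{-1}A\otimes_\Z A$, as an $A$-algebra through the first factor. For $a\in A$, put $z_a=1\otimes a-a\otimes1$. Let $B_1\subseteq L$ be generated over $A\otimes_\Z A$ by the elements $\varphi^n(z_a/\xi)$, for $a\in A_R$ and $n\geq0$. Let $B_0=L\cap B_1[1/p]$.

\begin{lemma}\label{lem:saturation}
The prism $B$ is the $(p,\xi)$-completion of $B_0$.
\end{lemma}

\begin{proof}
The subring $B_0$ is stable under $\varphi$, and $L/B_0$ is $p$-torsion-free. So $B_0$ is stable under $\delta$. Moreover $B_0/p$ injects into $L/p$, where $\xi$ is invertible, so $(p,\xi)$ is a regular sequence on $B_0$. The completion $\widehat{B}_0$ is therefore a transversal prism. The two $\delta$-maps $A\to\widehat{B}_0$ agree modulo $\xi$ on $A_R$, which contains $\xi$. They are thus morphisms to a single object of $R_\Prism$, and they induce a map $B\to\widehat{B}_0$.

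In the other direction, the $\delta$-map $L\to\Sigma^{-1}B$ sends each $z_a/\xi$ with $a\in A_R$ into $B$. It therefore sends $B_1$ into $B$, and it sends $B_0$ into $B[1/p]\cap\Sigma^{-1}B=B$. We obtain a map $\widehat{B}_0\to B$. The composite $B\to B$ is the identity by the universal property. The composite $\widehat{B}_0\to\widehat{B}_0$ is the identity on $A\otimes_\Z A$. It is then the identity on $B_0$ by Lemma \ref{lem:hartogs}(1), and on $\widehat{B}_0$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
By \eqref{eq:action}, an element $T\in U_A$ acts on $A$ by $b\mapsto\lambda_T(1\otimes b)$. Conversely, any additive map $T:A\to A$ defines a $\Sigma^{-1}A$-linear map
$$\lambda:L\to\Sigma^{-1}A,\qquad a\otimes b\mapsto aT(b).$$
We have $U_A=\Hom_A(B_0,A)$ by Lemma \ref{lem:saturation}, and $\Sigma^{-1}B_0=L$. Hence $U_A$ acts faithfully on $A$, and $T$ comes from $U_A$ if and only if $\lambda(B_0)\subseteq A$. By Lemma \ref{lem:hartogs}(1), this is equivalent to $\lambda(B_1)\subseteq A$. Now
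$$\lambda(z_{a_1}\cdots z_{a_m}(1\otimes b))=[\cdots[T,a_1],\ldots,a_m](b),\qquad\varphi^n(z_a)=z_{\varphi^n(a)}.$$
So $\lambda(B_1)\subseteq A$ means that, for all $a_j\in A_R$ and $n_j\geq0$,
\begin{equation}\label{eq:mixed}
[\cdots[T,\varphi^{n_1}(a_1)],\ldots,\varphi^{n_m}(a_m)](A)\subseteq\varphi^{n_1}(\xi)\cdots\varphi^{n_m}(\xi)A.
\end{equation}

Definition \ref{def:diff} is the case of \eqref{eq:mixed} in which the $n_j$ are equal, and this case implies the general one. Indeed, the operations $[-,a]$ commute with one another, and they preserve the property of having image in a given ideal. The left side of \eqref{eq:mixed} therefore lies in $\varphi^n(\xi)^{m_n}A$ for each $n$, where $m_n$ is the number of $j$ with $n_j=n$. Now apply Lemma \ref{lem:hartogs}(2).

It remains to show that if $T_\alpha\to0$ pointwise on $A$, then $\lambda_{T_\alpha}\to0$ pointwise on the dense subring $B_0$. Given $b\in B_0$, choose $s\in\xi\Sigma$ with $sb\in A\otimes_\Z A$. Then $s\lambda_{T_\alpha}(b)\to0$. The ideals $(p^N,s^N)$ define the topology of $A$, and $sa\in(p^N,s^{N+1})$ implies $a\in(p^N,s^N)$ by Lemma \ref{lem:hartogs}(1). So $\lambda_{T_\alpha}(b)\to0$.
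\end{proof}

\section{Crystals as Modules}\label{sec:modules}

In this section we finish the proof of Theorem \ref{thm:main}. Part (2) is proved in \S\ref{ss:smooth}. For the rest we assume that there are finitely many coordinates. We construct the Sen operators in \S\ref{ss:sen}. We use them in \S\ref{ss:resolution} to resolve the structure sheaf, and in \S\ref{ss:classification} to build a compact generator of $\calD(R_\Prism)$.

\subsection{Smooth Modules}\label{ss:smooth}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Local cohomology identifies $\widehat{\calD}(A^n)$ with the $\infty$-category of complexes having $(p,\xi)$-power torsion cohomology \cite[Tag 0A6X]{Stacks}. We use these torsion models throughout the proof. The coface maps of $A^\bullet$ are completely flat, so extension of scalars along them is $t$-exact on torsion complexes. By \eqref{eq:descent}, the $\infty$-category $\calD(R_\Prism)$ acquires a left and right complete $t$-structure for which $\rho^*$ and $\rho_*$ are $t$-exact. Let $\mathcal{A}$ be its heart.

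If $\sE\in\mathcal{A}$ and $m\in\sE(A)$, then $\iota_2(m)$ is a finite sum of tensors. By \eqref{eq:action}, the $U_A$-module $\sE(A)$ is smooth. We obtain a functor $F$ from $\mathcal{A}$ to smooth modules. Both categories map to torsion $A$-modules by exact conservative functors, compatibly with $F$.

Let $M$ be a torsion $A$-module. Then $\rho^*\rho_*M=M\otimes_AB$, with $A$ acting through $\iota_2$ and with counit $\mathrm{id}\otimes\mu$. Formula \eqref{eq:action} gives
$$(\mathrm{id}\otimes\mu)(T\cdot(m\otimes b))=\lambda_T(b)m.$$
Because $B$ is topologically free, this pairing identifies $F\rho_*M$ with the module $\Hom_A^{\mathrm{cont}}(U_A,M)$. The latter is therefore smooth, and it is the value on $M$ of the right adjoint to the forgetful functor from smooth modules. Thus $F$ induces an isomorphism of comonads. By the Barr-Beck theorem, $F$ is an equivalence.

Let $E'$ be an injective $A$-module and $E\subseteq E'$ its torsion submodule. Since each $A/\xi^n$ has bounded $p$-torsion, the Koszul complexes on $(p^m,\xi^n)$ are pro-isomorphic to the rings $A/(p^m,\xi^n)$. So the local cohomology of $E'$ is $E$, in degree zero. For $\sE\in\mathcal{A}$ and $i>0$ we get
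$$\Ext^i_{\calD(R_\Prism)}(\sE,\rho_*E)=\Ext^i_A(\sE(A),E')=0.$$
Every object of $\mathcal{A}$ embeds in some $\rho_*E$. By the dual of \cite[Proposition 1.3.3.7]{HA}, it follows that $\calD^+(\mathcal{A})$ is the bounded below part of $\calD(R_\Prism)$. Passing to left completions finishes the proof.
\end{proof}

\subsection{The Sen Operators}\label{ss:sen}
From now on the coordinates are $x_1,\dots,x_r$. In \S\ref{ss:sen} we take $R=\ol{P}$, so that $A=P$ and $B=P\amalg P$. Put $X_i=(\iota_2x_i-\iota_1x_i)/\iota_1\xi\in B$. The next statement is known in many cases (see \cite{Tian}, \cite{MW} and \cite[Proposition 9.5]{BL2}). We include a proof which applies to any framed prism.

\begin{proposition}\label{prop:pd}
The ring $\ol{B}$ is the $p$-completed divided power polynomial algebra over $\ol{P}$ on $X_1,\dots,X_r$.
\end{proposition}

\begin{proof}
Write $B=\Prism_{\ol{P}/Q}$ as in the proof of Proposition \ref{prop:coproduct}. Let $Q_0=P\{z_1,\dots,z_r\}^\wedge$ be a completed free $\delta$-algebra, mapping to $Q$ by $z_i\mapsto1\otimes x_i-x_i\otimes1$. Let $S_0=\ol{Q}_0/(z_1,\dots,z_r)$. The induced map $S_0\to\ol{P}$ kills every $\delta^j(z_i)$, since the multiplication $Q\to P$ is a $\delta$-map.

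The universal property in Theorem \ref{thm:envelope} shows that $\Prism_{S_0/Q_0}=P\{X_1,\dots,X_r\}^\wedge$, with $z_i=\xi X_i$. The map $\ol{P}\otimes^L_{S_0}L_{S_0/\ol{Q}_0}\to L_{\ol{P}/\ol{Q}}$ is an isomorphism after $p$-completion, since it carries the classes of the $z_i$ to the $dx_i$. Comparing conjugate filtrations gives
$$\ol{B}\simeq\ol{P}\hot_{S_0}\ol{\Prism}_{S_0/Q_0}.$$

Let $S$ be a $\ol{P}$-algebra in which $p$ is nilpotent. By this formula, $\ol{P}$-algebra maps $\ol{B}\to S$ correspond to tuples $(X_i)\in W(S)^r$ with $\xi X_i=0$. Here $P$ acts through its $\delta$-map to $W(S)$, which sends $\xi$ to $V(\epsilon)$ for a unit $\epsilon$. Since $V(\epsilon)X=V(\epsilon F(X))$, the condition is $F(X_i)=0$. The zeroth component identifies the kernel of $F$ on $W$ with the divided power envelope of $0$ in $\mathbf{G}_a$ \cite[Variant 3.4.12]{BL}.
\end{proof}

\begin{construction}[The Sen Operators]\label{con:sen}
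Put $\ol{U}=U_P/\xi U_P=\Hom_{\ol{P}}(\ol{B},\ol{P})$ and $\Lambda=\ol{U}/p$. These rings act faithfully on $\ol{B}$ and $\ol{B}/p$, respectively. Let $\nabla_i\in\ol{U}$ be the element whose functional takes the coefficient of $X_i$ in the basis of divided power monomials. Put
$$\psi_i=\nabla_i^p-h_i^{p-1}\nabla_i\in\Lambda,$$
where the elements $h_i\in\ol{P}$ are defined by $d\xi=\sum h_i\,dx_i$.
\end{construction}

\begin{lemma}\label{lem:sen}
In $\ol{B}$ we have $t=1+\sum h_jX_j$, and $\nabla_i$ acts on $\ol{B}$ as $t\,\partial/\partial X_i$. The element $\psi_i$ acts on $\ol{B}/p$ as $(\partial/\partial X_i)^p$. In particular, the $\psi_i$ commute.
\end{lemma}

\begin{proof}
The map $a\mapsto(\iota_2a-\iota_1a)/\iota_1\xi$ is a derivation $P\to\ol{B}$ which sends $x_j$ to $X_j$. Its value on $\xi$ is $t-1$, which gives the first formula.

Let $\kappa:B\to B\hot_PB$ be the coface map which omits the middle factor. An element $T\in U_P$ is a map of crystals, so $\kappa\circ T=(\mathrm{id}\otimes T)\circ\kappa$. Composing with $\mathrm{id}\otimes\mu$ gives $T=(\mathrm{id}\otimes\lambda_T)\circ\kappa$. The functional of $\nabla_i$ is a derivation at $\mu$, so $\nabla_i$ acts on $\ol{B}$ as a derivation. From $\kappa(X_j)=X_j\otimes1+t\otimes X_j$ we get $\nabla_i(X_j)=t\delta_{ij}$. As $\ol{B}$ is $p$-torsion-free, this forces $\nabla_i=t\,\partial/\partial X_i$.

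By induction on $n$,
\begin{equation}\label{eq:falling}
\nabla_i(\nabla_i-h_i)\cdots(\nabla_i-(n-1)h_i)=t^n(\partial/\partial X_i)^n.
\end{equation}
Take $n=p$, and note that $t^p=1$ in $\ol{B}/p$ because $X_j^p=0$ there.
\end{proof}

For $R=\Z_p$ and the coordinate $\xi$, we have $h=1$ and $\nabla=t\,\partial/\partial t$. This is the operator $\Theta$ of \cite[\S3.5]{BL}.

\subsection{A Resolution of the Structure Sheaf}\label{ss:resolution}

In view of \eqref{eq:projection}, the next result implies Theorem \ref{thm:main}(4).

\begin{proposition}\label{prop:resolution}
The structure sheaf of $R_\Prism$ is isomorphic to a complex
$$\sB\to\sB^{\oplus r}\to\sB^{\oplus\binom r2}\to\cdots\to\sB^{\oplus\binom rr}$$
whose differentials are matrices over $U_P$.
\end{proposition}

\begin{proof}
By Remark \ref{rem:basechange}, we may assume that $R=\ol{P}$. The divided power Poincar\'e lemma says that the de Rham complex of $\ol{B}$ over $\ol{P}$ is a $\ol{P}$-linearly split resolution of $\ol{P}$. The $\nabla_i$ form a basis of the divided power derivations of $\ol{B}$, and $[\nabla_i,\nabla_j]=h_i\nabla_j-h_j\nabla_i$. In the dual basis, the de Rham differentials are thus matrices over $\ol{U}$. Applying $\Hom_{\ol{P}}(-,\ol{P})$ and using \eqref{eq:lambda}, we get an exact sequence of left $\ol{U}$-modules
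$$0\to\ol{U}^{\oplus\binom rr}\to\cdots\to\ol{U}^{\oplus r}\to\ol{U}\to\ol{P}\to0,$$
whose differentials are right multiplication by the same matrices.

We lift it to a resolution of $P$ over $U_P$, starting from $T\mapsto T(1)$. Suppose that $Z$ is a $\xi$-complete and $\xi$-torsion-free $U_P$-module. Any surjection $\ol{U}^{\oplus n}\to Z/\xi Z$ lifts to a surjection $U_P^{\oplus n}\to Z$. The kernel of the lift is again $\xi$-complete and $\xi$-torsion-free, and it reduces to the original kernel. We repeat this step until the kernel vanishes modulo $\xi$, and hence vanishes.

The lifted matrices define a complex of crystals of the stated shape. Its first differential kills $1\in P=\RGamma(R_\Prism,\sB)$, so it receives a map from the structure sheaf. After evaluation on $P$ and reduction modulo $\xi$, this map is the de Rham resolution above. It is therefore an isomorphism.
\end{proof}

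\subsection{The Classification}\label{ss:classification}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $\calN\subseteq\calD(U_A)$ be the full subcategory described in the statement. Since $\xi U_A=U_A\xi$, the $(p,\xi)$-completion of a complex of $U_A$-modules is again such a complex. The $\infty$-category $\calN$ is stable and has colimits, which are computed by completing colimits in $\calD(U_A)$.

The functor $\Phi$ takes values in $\calN$. Indeed, the split map \eqref{eq:coaction} embeds the cohomology of $\Lambda\otimes^L_{U_P}\sE(A)$ equivariantly in that of $\sE(A)\otimes^L_P(P\amalg P)/(p,\xi)$. On the latter, $\psi_i$ acts through $(\partial/\partial X_i)^p$, which is locally nilpotent. The functor $\Phi:\calD(R_\Prism)\to\calN$ is conservative and preserves colimits.

Let $\mathsf{K}$ be the Koszul complex for left multiplication by $\psi_1,\dots,\psi_r$ on $\Lambda$. The right $U_P$-module $\Lambda$ is resolved by the Koszul complex of $(p,\xi)$, so $\mathsf{K}$ is a perfect complex of right $U_P$-modules. For $N\in\calN$, the complex $\mathsf{K}\otimes^L_{U_P}N$ is the Koszul complex of the $\psi_i$ on $P/(p,\xi)\otimes^L_PN$. Local nilpotence and completeness give the following:
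\begin{itemize}
\item[$(\ast)$] On $\calN$, the functor $N\mapsto\mathsf{K}\otimes^L_{U_P}N$ is conservative and preserves colimits.
\end{itemize}

Now consider the crystal $\sG=\mathsf{K}\otimes^L_{U_P}\sB$, which lies in the thick subcategory generated by $\sB$. When $R=\ol{P}$, its value on $P$ is the Koszul complex of the operators $(\partial/\partial X_i)^p$ on a divided power polynomial algebra over $P/(p,\xi)$. Up to shift, this is a free $P/(p,\xi)$-module of rank $p^r$, which is perfect over $P$. So $\sG$ is dualizable. For general $R$, it is dualizable by pullback.

For every crystal $\sE$ and every $N\in\calN$, we have
$$\RHom(\sG^\vee,\sE)\simeq\mathsf{K}\otimes^L_{U_P}\Phi(\sE),\qquad\RHom_{U_A}(\Phi(\sG^\vee),N)\simeq\mathsf{K}\otimes^L_{U_P}N.$$
The first formula comes from \eqref{eq:projection}. The second holds because $\Phi(\sG^\vee)=\RHom(\sG,\sB)$ is the $U_A$-linear dual of $\mathsf{K}\otimes^L_{U_P}U_A$. By $(\ast)$, the objects $\sG^\vee$ and $\Phi(\sG^\vee)$ are compact generators of $\calD(R_\Prism)$ and $\calN$.

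Finally, for any crystal $\sH$ there is an evaluation map
$$\RGamma(R_\Prism,\sH\hot\sE)\to\RHom_{U_A}\big(\RHom(\sH,\sB),\RGamma(R_\Prism,\sB\hot\sE)\big).$$
It is an isomorphism for $\sH=\sB$, and therefore for $\sH=\sG$. In the latter case it is the map $\RHom(\sG^\vee,\sE)\to\RHom_{U_A}(\Phi(\sG^\vee),\Phi(\sE))$ induced by $\Phi$. Thus $\Phi$ preserves colimits, carries a compact generator to a compact generator, and is fully faithful on it. So it is an equivalence onto $\calN$.
\end{proof}

\section{Discrete Valuation Rings}\label{sec:dvr}

Let $k$ be a perfect field of characteristic $p$. Put $W=W(k)$, with Frobenius $\sigma$. Let $K$ be a totally ramified extension of $W[1/p]$ of degree $e$, with uniformizer $\pi$. In \S\ref{ss:generating}, we show that a suitable automorphism of a chart of $\calO_K$ describes all crystals. We deduce Theorem \ref{thm:WCart} in \S\ref{ss:WCart}. We construct such automorphisms in \S\ref{ss:LT}, and show in \S\ref{ss:converse} that no other fields occur.

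\subsection{Generating Automorphisms}\label{ss:generating}

Let $(A,I)$ be any prism with $A/I=\calO_K$. Then $A$ is a complete regular local $W$-algebra of dimension two. The map $A\to k$ lifts to a $\delta$-map $A\to W$, whose kernel is a principal ideal $(u)$. So $A=W[[u]]$ and $\varphi(u)\in(u)$. A generator $\xi$ of $I$ is distinguished, so $\xi(0)$ is a uniformizer of $W$, and $\xi$ is a unit multiple of an Eisenstein polynomial. A $\delta$-automorphism of $A$ which is the identity on $k$ is $W$-linear and preserves $(u)$.

We regard $A$ as a chart with one coordinate $x$, which can be any element with $A=W[[x]]$. We drop the subscripts from $h$, $\nabla$ and $\psi$. By \eqref{eq:falling}, the basis dual to the divided powers of $X$ consists of monic polynomials in $\nabla$, one of each degree. Modulo $p$, the one of degree $pn$ is $\psi^n$. Consequently
\begin{equation}\label{eq:Lambda}
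\Lambda=(\calO_K/p)[\nabla]^\wedge_\psi.
\end{equation}

\begin{corollary}\label{cor:perfect}
Perfect prismatic crystals on $\calO_K$ are equivalent to complexes of $\Diff_{\calO_K}(A)$-modules which are perfect over $A$. Vector bundles correspond to modules which are free of finite rank over $A$.
\end{corollary}

\begin{proof}
By \eqref{eq:Lambda}, the element $\psi$ lies in the Jacobson radical of $\Lambda$. So it acts nilpotently on any $\Lambda$-module of finite length. Now apply Theorem \ref{thm:main} and descent.
\end{proof}

\begin{definition}\label{def:generating}
Let $\gamma$ be an automorphism of $(A,I)$ of infinite order which is the identity on $\calO_K$. Write $\gamma(x)-x=c\,\xi$. We say that $\gamma$ is \emph{generating} if:
\begin{itemize}
\item[(a)] The element $c$ is prime to $\varphi^n(\xi)$ for every $n\geq0$.
\item[(b)] If $e=1$, the image $\ol{c}$ of $c$ in $\calO_K=W$ is divisible by $2p$.
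\end{itemize}
\end{definition}

The ideal $(c\xi)$ contains all of the differences $\gamma(a)-a$. So these conditions do not depend on $x$ or $\xi$, and $\partial=(\gamma-1)/c$ is a well-defined operator on $A$.

\begin{proposition}\label{prop:ore}
Let $\gamma$ be a generating automorphism. Then evaluation on $A$ identifies $\calD((\calO_K)_\Prism)$ with the $\infty$-category of $(p,\xi)$-complete complexes $M$ over the Ore extension $A[\partial;\gamma]$ for which $\partial^p-h^{p-1}\partial$ is locally nilpotent on $\mathrm{H}^*(A/(p,\xi)\otimes^L_AM)$. Global sections are given by $\fib(\partial:M\to M)$.
\end{proposition}

\begin{proof}
We have $[\partial,a]=\partial(a)\gamma$ and $[\gamma,a]=(\gamma(a)-a)\gamma$. If $a\in\varphi^n(A)$, then $\gamma(a)-a$ is divisible by $\varphi^n(\xi)$, and by (a) so is $\partial(a)$. Hence $\partial$ is a prismatic differential operator. Theorem \ref{thm:diff} gives a ring map from $U'=A[\partial;\gamma]$ to $U=U_A$. We have $\xi U'=U'\xi$, and $\Lambda'=U'/(p,\xi)$ is the polynomial ring $(\calO_K/p)[\partial]$.

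The functional $\lambda_\gamma:B\to A$ is the ring map $(\mathrm{id},\gamma)$, which sends $X$ to $c$. So modulo $\xi$, the functional $\lambda_\partial$ sends $X^n/n!$ to $\ol{c}^{\,n-1}/n!$ for $n\geq1$. If $e=1$, then (b) makes these values divisible by $p$ for $n\geq2$, so $\partial=\nabla$ in $\Lambda$. If $e>1$, then $\pi$ divides $h$. In that case $\Lambda/\pi=k[[\nabla]]$, and $\partial$ is a uniformizer of this ring.

In both cases, $\psi'=\partial^p-h^{p-1}\partial$ and $\psi$ generate the same ideal of $\Lambda/\pi$. The ring $\Lambda$ is flat over $\calO_K/p$, in which $\pi$ is nilpotent. It follows that $\psi'$ is a nonzerodivisor on $\Lambda$, that $\psi'$ and $\psi$ define the same topology, and that
\begin{equation}\label{eq:quotients}
\Lambda'/\psi'\xrightarrow{\ \sim\ }\Lambda/\psi'.
\end{equation}

Let $\calN'\subseteq\calD(U')$ be the subcategory in the statement. Restriction of scalars is a colimit-preserving functor $\calN\to\calN'$. Let $G'$ be the dual of the perfect right $U'$-module $\Lambda'/\psi'$. Then $G=U\otimes^L_{U'}G'$ is the dual of the right $U$-module $\Lambda/\psi'$. Up to a shift and conjugation by $\xi$, the map $G'\to G$ is \eqref{eq:quotients}. So it is an isomorphism. As $G$ has finite length over $A$, it lies in $\calN$, and hence $G'$ lies in $\calN'$.

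The argument for $(\ast)$ shows that $G$ and $G'$ are compact generators of $\calN$ and $\calN'$. Since $\RHom_U(G,N)=\RHom_{U'}(G',N)$, restriction is an equivalence. The last assertion follows from the resolution $U'\xrightarrow{\ \cdot\partial\ }U'$ of the module $A$.
\end{proof}

\subsection{Example: The Cartier-Witt Stack}\label{ss:WCart}

\begin{proof}[Proof of Theorem \ref{thm:WCart}]
We apply Proposition \ref{prop:ore} with $\xi=x$, so that $h=1$.

Suppose that $p$ is odd. By \cite[Notation 3.8.9]{BL}, the pair $(\Z_p[[x]],(x))$ is a prism. The proof of \cite[Proposition 3.8.12]{BL} shows that $\gamma(x)/x\equiv1+p$ modulo $x$, so $\ol{c}=p$. The $\delta$-map $q\mapsto1$ is $\gamma$-invariant and sends $x$ to $p$. So $x-p$ divides $c$, and the quotient is a unit because $\ol{c}=p$. The same map sends every $\varphi^n(x)$ to $p\neq0$. Hence $\gamma$ is generating.

Suppose that $p=2$. Then $\varphi(x)=x^2-2$, so $\delta(x)=-1$ and $(\Z_2[[x]],(x))$ is a prism. We have $\gamma(x)=x^5-5x^3+5x$, so $c=(x^2-1)(x^2-4)$ and $\ol{c}=4$. The first factor of $c$ is a unit, and no $\varphi^n(x)$ vanishes at $x=\pm2$. Hence $\gamma$ is generating.
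\end{proof}

\subsection{Lubin-Tate Prisms}\label{ss:LT}

For $1\leq m<p$, let $\mathscr{F}_m$ be the set of series $f\in v^p+pW[[v]]$ whose lowest term is $\varpi_fv^m$, with $\varpi_f$ a uniformizer of $W$. For $m=1$, the next lemma is due to Lubin and Tate \cite{LT} and, in this relative form, to de Shalit \cite{dS}. Their argument also works for $m>1$.

\begin{lemma}\label{lem:LT}
Let $f,g\in\mathscr{F}_m$, and let $\eta\in W^\times$ satisfy $\varpi_g\eta^m=\sigma(\eta)\varpi_f$. Then there is a unique series $\theta=\eta v+\cdots\in W[[v]]$ with $g(\theta(v))=\theta^\sigma(f(v))$.
\end{lemma}

\begin{proof}
The series $\eta v$ satisfies the equation modulo $v^{m+1}$. Suppose that $\theta$ satisfies it modulo $v^{m+n}$, where $n\geq1$. The error is divisible by $p$, since both sides are congruent to $\theta^p$. Adding $bv^{n+1}$ to $\theta$ changes nothing modulo $v^{m+n}$. It changes the coefficient of $v^{m+n}$ on the left by $m\varpi_g\eta^{m-1}b$, and on the right by a fixed multiple of $p^2\sigma(b)$. Since $m$ is a unit, exactly one $b\in W$ removes the error in degree $m+n$.
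\end{proof}

If $k$ is algebraically closed, the equation for $\eta$ can always be solved by successive approximation. All $f\in\mathscr{F}_m$ then define isomorphic $\delta$-structures on $W[[v]]$. For $m=1$, this $\delta$-ring is $W[[q-1]]$.

\begin{construction}\label{con:LT}
Assume that $m=1$ or that $k$ is algebraically closed. Fix a uniformizer $\varpi$ of $W$, and let $A_m=W[[v]]$ with $\varphi(v)=v^p+\varpi v^m$. The element $\xi_n=\varphi^n(v^{p-m}+\varpi)$ is an Eisenstein polynomial of degree $(p-m)p^n$. Put $K_{m,n}=(A_m/\xi_n)[1/p]$.

By Lemma \ref{lem:LT}, the group of $W$-linear $\delta$-automorphisms of $A_m$ is
$$\Gamma_m=\{\eta\in W^\times:\sigma(\eta)=\eta^m\},\qquad\gamma_\eta(v)=\eta v+\cdots.$$
It preserves the ideals $(\varphi^n(v))$, and hence the ideals $(\xi_n)$. For a finite subgroup $\Delta\subset\Gamma_m$, we write $K_{m,n}^\Delta$ for the fixed field.

We have $\Gamma_1=\Z_p^\times$. For $m>1$, the solutions of $\sigma(y)=my$ in $W$ form a free $\Z_p$-module generated by a unit $y_0$, and $\Gamma_m=\mu_{p-m}\times\exp(p\Z_py_0)$. In either case, every positive integer occurs as the valuation of some $\eta-1$.
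\end{construction}

\begin{lemma}\label{lem:fixed}
Give $W[[u]]$ a $\delta$-structure with $\varphi(u)\in(u)$. Let $\gamma\neq\mathrm{id}$ be a $W$-linear $\delta$-automorphism, and put $F=\gamma(u)-u$. Then $F$ divides $\varphi(F)$, and every prime factor of $F$ divides $\varphi^n(u)$ for some $n$.
\end{lemma}

\begin{proof}
Write $f=\varphi(u)$. Then
\begin{equation}\label{eq:F}
\varphi(F)=f(u+F)-f(u)\in f'F+(F^2).
\end{equation}
So $F$ divides $\varphi(F)$, and hence every $\varphi^n(F)$. The series $F$ and $\varphi(F)$ are divisible by the same power of $p$, while $p$ divides $f'$. By \eqref{eq:F}, the prime $p$ cannot divide $F$.

Let $\alpha$ be a root of $F$ in the open unit disc. Then $\varphi^n(u)(\alpha)$ is a root of $F^{\sigma^n}$. It tends to zero, because $\varphi^n(u)\in(p,u)^{n+1}$. The nonzero roots of the series $F^{\sigma^n}$ have only finitely many valuations. So $\varphi^n(u)(\alpha)=0$ for large $n$.
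\end{proof}

\begin{proposition}\label{prop:existence}
The ring of integers of $K_{m,n}^\Delta$ is the quotient of a prism with a generating automorphism.
\end{proposition}

\begin{proof}
Choose $\eta\in\Gamma_m$ of infinite order such that $\eta-1$ has valuation $n+1$. Put $\gamma=\gamma_\eta$ and $F=\gamma(v)-v$. By Lemma \ref{lem:fixed}, up to a unit we have $F=v\prod_j\xi_j^{a_j}$, and this divides $v^m\xi_0\prod_j\xi_{j+1}^{a_j}$. So $1\geq a_0\geq a_1\geq\cdots$. The linear coefficient of $F$ is $\eta-1$, and therefore
$$F=\text{unit}\cdot v\,\xi_0\xi_1\cdots\xi_n.$$

Suppose first that $p$ is odd, or that $\Delta$ is trivial and $n\geq1$. Then $\Delta=\mu_w$ for a divisor $w$ of $p-m$, acting by $v\mapsto\zeta v$. The fixed ring is $W[[u]]$ with $u=v^w$, and it contains the $\xi_j$. The prism $(W[[u]],(\xi_n))$ has the required quotient. As $w$ is a unit, $\gamma(u)-u$ is a unit multiple of $u\,\xi_0\cdots\xi_n$. So $c$ is a unit multiple of $u\,\xi_0\cdots\xi_{n-1}$, which gives condition (a). If $e=1$, then $p$ is odd, $n=0$, and the image of $u$ is $-\varpi$. This gives (b).

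In the remaining cases $p=2$. Since $K_{1,0}=K_{1,1}^{\{\pm1\}}$, we may assume that $\Delta=\{\pm1\}$ and $n\geq1$. Take the ring $A_1^\Delta=W[[v\gamma_{-1}(v)]]$ with the ideal $A_1^\Delta\cap(\xi_n)$. Everything can be checked after passing to an algebraic closure of $k$. The ring then becomes $W[[x]]$ with $x=q+q^{-1}$, and the ideal is generated by $\varphi^{n-1}(x)$, a unit multiple of $q^{2^n}+1$. We compute
$$\gamma(x)-x=q^{-\eta}(q^{\eta+1}-1)(q^{\eta-1}-1).$$
So $c$ is a unit multiple of $(q^2-1)(q^{2^n}-1)$, which gives (a). If $e=1$, then $n=1$ and $c$ is a unit multiple of $x^2-4$, which gives (b).
\end{proof}

\subsection{The Converse}\label{ss:converse}

\begin{proposition}\label{prop:converse}
Let $(A,(\xi))$ be a prism with quotient $\calO_K$. Suppose that it has an automorphism $\gamma$ of infinite order which is the identity on $\calO_K$. Then, after passing to an algebraic closure of $k$, the field $K$ becomes isomorphic to some $K_{m,n}^\Delta$. If $k$ is finite, then $m=1$.
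\end{proposition}

Write $A=W[[u]]$ with $f=\varphi(u)\in(u)$, and write $\gamma(u)=\eta u+\cdots$. Since $u\xi$ divides $\gamma(u)-u$, we have $\eta\equiv1\pmod p$. Replacing $\gamma$ by $\gamma^2$, we may assume that $\eta\equiv1\pmod{2p}$. Say that a prime element $Y\notin(u)$ has \emph{level $n$} if $n$ is the least integer for which $Y$ divides $\varphi^n(u)$. We normalize such primes to be monic Weierstrass polynomials. By Lemma \ref{lem:fixed}, the prime $\xi$ has a level. The main step is the following count.

\begin{lemma}\label{lem:chain}
For each $n\geq1$, there is exactly one prime $Y_n$ of level $n$.
\end{lemma}

\begin{proof}
Let $r_n$ be the number of primes of level $n$. The map $\varphi$ is finite and faithfully flat. So the primes of level $n+1$ are the factors of the elements $\varphi(Y)$ with $Y$ of level $n$, and different $Y$ contribute different factors. Since $\xi$ has a level, we get $1\leq r_1\leq r_2\leq\cdots$.

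Let $Z$ be the set of roots of $\varphi^n(u)$ in the open unit disc. For $0\leq j\leq n$, partition $Z$ according to the value of $\varphi^j(u)$. The first partition is discrete and the last is trivial. Since $\varphi^{j+1}(u)=f^{\sigma^j}(\varphi^j(u))$, each block of the $(j+1)$st partition is a union of at most $p$ blocks of the $j$th. The automorphism $\gamma$ permutes $Z$. It respects every partition, because $\gamma(\varphi^j(u))=\varphi^j(\gamma(u))$ is a power series in $\varphi^j(u)$. Hence $\gamma^N$ fixes $Z$ pointwise for $N=(p!)^n$. So every prime of level at most $n$ divides $\gamma^N(u)-u$.

Let $au^s$ be the lowest term of $\gamma(u)-u$. The lowest coefficient of $\gamma^N(u)-u$ is $\eta^N-1$ if $s=1$, and $Na$ if $s>1$. In both cases its valuation is $v_p(a)+n$. Each prime having a level has a nonzero constant term divisible by $p$. Therefore
$$r_1+\cdots+r_n\leq v_p(a)+n$$
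for all $n$. As the $r_n$ are positive and nondecreasing, they are all equal to $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
By Lemma \ref{lem:chain}, we can write
$$f=\epsilon\,u^mY_1^w,\qquad\varphi(Y_n)=\text{unit}\cdot Y_{n+1}^{m_n},$$
where $m,w\geq1$, $m+w\deg Y_1=p$, and $\epsilon\equiv1\pmod p$.

Suppose that $k$ is finite and $m>1$. Comparing lowest terms in $\gamma\varphi(u)=\varphi\gamma(u)$ gives $\eta^m=\sigma(\eta)$. Then $\eta$ is a root of unity, so $\eta=1$. Thus $F=\gamma(u)-u$ has order $s>1$. The two sides of the equality in \eqref{eq:F} then have orders $ms$ and $m+s-1$, which differ. So $m=1$ when $k$ is finite. The integer $m$ does not change when $k$ is enlarged, and we assume from now on that $k$ is algebraically closed.

Let $\beta$ be a root of $Y_n^\sigma$. The series $f-\beta$ has $p$ roots counted with multiplicity, and each has multiplicity $m_n$. So $m_n$ is $1$ or $p$. Suppose that $m_n=p$. Then $\deg Y_{n+1}=\deg Y_n$, and $f'$ vanishes to order $p-1$ at each root of $Y_{n+1}$. But the coefficient of $u^{p-1}$ in $f'/p\in W[[u]]$ is a unit, so $f'$ has at most $p-1$ roots. Hence $\deg Y_{n+1}=1$ and $f'$ has no other root. This forces $m=w=1$ and $m_j=1$ for $j\neq n$. Then $1=\deg Y_n=p^{n-1}(p-1)$, so $p=2$ and $n=1$. There are therefore two cases.

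\emph{Case 1: every $m_n$ equals $1$.} The constant terms $Y_n(0)$ then have a common valuation. Since $\xi$ is among the $Y_n$ up to a unit, this valuation is $1$. Put $v=u^{1/w}$, and extend $\varphi$ to $W[[v]]$ by
$$\varphi(v)=\epsilon^{1/w}v^mY_1(v^w),\qquad\epsilon^{1/w}\equiv1\pmod p.$$
This series belongs to $\mathscr{F}_m$. So $W[[v]]\simeq A_m$, and $Y_{n+1}$ corresponds to a unit multiple of $\xi_n$. Since $w$ divides $p-m$, the group $\mu_w$ acts by $\delta$-automorphisms $v\mapsto\zeta v$, with fixed ring $A$. Hence $K\simeq K_{m,n}^{\mu_w}$ for some $n$.

\emph{Case 2: $p=2$, $m=w=1$, $m_1=2$, and $m_n=1$ for $n>1$.} Now $Y_1$ and $Y_2$ are linear. The constant term $Y_n(0)$ has valuation $1$ for $n\geq2$, and valuation $2$ for $n=1$. After scaling $u$ by a unit of $W$, we may assume that $Y_1=u+4$. With $x=u+2$ we have
$$\varphi(x-2)=\epsilon_1(x^2-4),\qquad\varphi(x+2)=\epsilon_2Y_2^2$$
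for units $\epsilon_1$ and $\epsilon_2$. Reducing modulo $4$ and using $Y_2\equiv x\pmod2$, we find that $\epsilon_1\equiv\epsilon_2\pmod4$. Since $k$ is algebraically closed, Hensel's lemma shows that $\epsilon_1\epsilon_2$ is a square.

Let $A'=A[q]/(q^2-xq+1)=W[[q-1]]$. The discriminant of $T^2-\varphi(x)T+1$ is $\epsilon_1\epsilon_2Y_2^2(q-q^{-1})^2$, which is a square. So this polynomial has its roots in the normal ring $A'$, and they reduce to $q^{\pm2}$ modulo $2$. Let $\varphi(q)$ be the root congruent to $q^2$. This extends the $\delta$-structure to $A'$, compatibly with the involution $q\mapsto q^{-1}$. We have
$$(\varphi(q)-1)^2=\varphi(q)\varphi(x-2)=\text{unit}\cdot(q^2-1)^2,$$
so $\varphi(q-1)$ belongs to $\mathscr{F}_1$ as a series in $q-1$. Hence $A'\simeq A_1$ and $A\simeq A_1^{\{\pm1\}}$. For $n\geq1$, the prime $Y_{n+1}$ corresponds to a unit multiple of $\xi_n$. So $K\simeq K_{1,n}^{\{\pm1\}}$ for some $n\geq1$.
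\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
The implication $(1)\Rightarrow(2)$ holds by definition. The implication $(2)\Rightarrow(3)$ is Proposition \ref{prop:converse}, since $K_{1,n}=W[1/p](\zeta_{p^{n+1}})$ over an algebraically closed residue field. For algebraically closed $k$, the implication $(3)\Rightarrow(1)$ is Proposition \ref{prop:existence}.

Suppose that $k$ is finite and that (3) holds. Let $\varpi$ be the norm of $\pi$ to $W[1/p]$, and let $\nu$ be its norm to $\Q_p$. Then $K$ is the abelian extension of $\Q_p$ with norm group $\nu^\Z\cdot\Delta\cdot(1+p^{n+1}\Z_p)$. By \cite{dS}, the field $K_{1,n}$ constructed from this $\varpi$ is the abelian extension with norm group $\nu^\Z\cdot(1+p^{n+1}\Z_p)$, and a unit acts through the reciprocity map as $\gamma_\eta$ with $\eta$ its inverse. So $K\simeq K_{1,n}^\Delta$, and Proposition \ref{prop:existence} gives (1).
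\end{proof}

\end{document}
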